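\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\Ds}{\mathrm{Diff}_{\infty}(\R^{n},0)}
\newcommand{\Df}{\widehat{\mathrm{Diff}}(\K^{n},0)}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Embedding flows, weak resonances and neutral directions]
{Embedding diffeomorphisms in flows in the presence of weak resonances and neutral directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In [Javier Rib\'on, Embedding smooth and formal diffeomorphisms through the Jordan-Chevalley decomposition, arXiv:1107.3601] it is shown that, under two additional hypotheses, a weakly resonant monomial prevents a local diffeomorphism from embedding in a flow with a given linear part. The embeddable smooth germs are characterized there in the hyperbolic case.

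We obtain a necessary and sufficient condition that needs neither hypothesis: Zhang's conjecture and its converse hold once the Taylor series is in minimal form. The same condition decides smooth embeddability for non-hyperbolic germs whose center dynamics has polynomial growth and polynomial escape time. Finally, in any dimension and with rotating and hyperbolic directions allowed, we determine the principal parts of time one maps for which formal embeddability implies smooth embeddability.

\section{Introduction}
This paper is about deciding which germs of diffeomorphism are time one maps of vector fields.

Smooth means $C^{\infty}$, and $\K$ is $\R$ or $\C$. The groups of smooth and of formal diffeomorphisms fixing the origin are $\Ds$ and $\Df$. The Taylor series of a germ $\varphi$ is $\hat\varphi$, and a germ is \emph{flat} if its Taylor series is zero. A diffeomorphism \emph{embeds} in a smooth (formal) flow if it equals $\exp(X)$ for a smooth (formal) vector field $X$ vanishing at $0$.

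Let $X_{1}$ be a logarithm of $A=j^{1}\varphi$, with semisimple part $S$ and nilpotent part $X_{1,N}$. In complex coordinates $w$ where $S=\mathrm{diag}(\mu_{1},\dots,\mu_{n})$, the monomial $w^{a}e_{j}$ is \emph{resonant of level} $l\in\Z$ if
\[ \langle a,\mu\rangle-\mu_{j}=2\pi i l . \]
It is \emph{strongly resonant} if $l=0$ and \emph{weakly resonant} if $l\ne0$. These words apply to a map or vector field when they apply to all its monomials.

Without weak resonances of degree at least $2$, a formal embedding flow always exists. For hyperbolic germs and real $X_{1}$, Chen's theorem \cite{Chen} turns it into a smooth one \cite{LLZ,Zhang}. In general a formal flow with linear part $X_{1}$ exists exactly when some tangent to the identity change of coordinates makes $\varphi$ strongly resonant. This is due to Reich and Schwaiger \cite{RS} over $\C$; the real and the smooth hyperbolic versions are in \cite{Ribon}. Praagman \cite{Praagman} showed that a complex formal diffeomorphism embeds if and only if it has iterative roots of all orders.

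Zhang \cite{Zhang} conjectured that any weakly resonant monomial in a hyperbolic germ is an obstruction, and asked which non-hyperbolic germs embed in smooth flows. Rib\'on found counterexamples to the conjecture and proved the following version of it.

\begin{teo}[\cite{Ribon}]\label{teo:ribon}
Let $\varphi=Az+f_{2}+f_{3}+\cdots$, where $f_{k}$ contains a weakly resonant monomial. Assume that $X_{1,N}$ commutes with all weakly resonant vector fields. Assume also that either $f_{2}=\dots=f_{k-1}=0$, or $j^{k-1}\varphi$ is strongly resonant and no weak resonance has degree in $[2,k-1]$. Then $\varphi$ has no embedding flow with linear part $X_{1}$.
\end{teo}

We replace these hypotheses by a normalization that is always available. Give homogeneous polynomial maps the norm $\|\sum c_{a,j}z^{a}e_{j}\|^{2}=\sum a!\,|c_{a,j}|^{2}$, which is invariant under unitary conjugation. Among the conjugates of $\varphi$ by tangent to the identity formal diffeomorphisms, exactly one minimizes $(\|f_{2}\|,\|f_{3}\|,\dots)$ lexicographically. We call it the \emph{minimal form} $\varphi^{\flat}$. Each of its terms is found by linear algebra. Normal forms of this kind go back to Belitskii \cite{Bel76,Bel79}.

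\begin{teo}\label{teo:formal}
Let $\varphi\in\Df$ and let $X_{1}$ be a logarithm of $j^{1}\varphi$ over $\K$. Choose linear coordinates in which $S$ is a normal matrix. The following are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ embeds in a formal flow over $\K$ with linear part $X_{1}$.
\item[(b)] $\varphi$ preserves a formal vector field with linear part $X_{1}$.
\item[(c)] $\varphi^{\flat}$ contains no weakly resonant monomial.
\end{itemize}
\end{teo}

In section \ref{sub:zhang} we recover theorem \ref{teo:ribon} and find the linear parts for which the conjecture holds for all resonant diffeomorphisms.

Next we relax hyperbolicity. We write $\jk=1+|k|$.

\begin{defi}
A germ $\varphi\in\Ds$ is \emph{tempered} if it has a smooth center manifold $W$ and a smooth $D\varphi$-invariant splitting $T_{W}\R^{n}=E_{0}\oplus\dots\oplus E_{q}$, with $E_{0}=TW$, such that the following holds. There are a neighborhood $U$ of $0$ in $W$, a constant $C$, and positive numbers $r_{0}=1$ and $r_{1},\dots,r_{q}\neq1$ satisfying:
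\begin{itemize}
\item[(T1)] $\|D\varphi^{k}(x)|_{E_{i}}\|\le C\jk^{C}r_{i}^{k}$ whenever $k\in\Z$ and the orbit segment from $x$ to $\varphi^{k}(x)$ lies in $U$;
\item[(T2)] every $x\in U\setminus\{0\}$ leaves $U$, forwards or backwards, within $C|x|^{-C}$ iterates.
\end{itemize}
\end{defi}

Hyperbolic germs are the case $W=\{0\}$.

\begin{teo}\label{teo:smooth}
Let $\varphi\in\Ds$ be tempered.
\begin{itemize}
\item[(1)] Every smooth germ with Taylor series $\hat\varphi$ is conjugate to $\varphi$ by a smooth germ with Taylor series $\Id$.
\item[(2)] Let $X_{1}$ be a real logarithm of $j^{1}\varphi$ with $S$ normal. Then $\varphi$ embeds in a smooth flow with linear part $X_{1}$ if and only if $\hat\varphi^{\flat}$ contains no weakly resonant monomial.
\item[(3)] $\varphi$ embeds in a smooth flow if and only if it has iterative roots of all orders in $\Ds$.
\end{itemize}
\end{teo}

Being tempered can often be read from the leading terms of $\hat\varphi$, and at that level the result is optimal. Consider dilations $\delta_{\eps}(z)=(\eps^{\nu_{1}}z_{1},\dots,\eps^{\nu_{n}}z_{n})$ with positive integers $\nu_{i}$. A vector field $P$ has \emph{weight} $d$ if $\delta_{\eps}^{*}P=\eps^{d}P$. Let $P$ have weight $d\ge1$, and let $B\in GL(n,\R)$ be semisimple and commute with $P$ and the dilations. We say that $\varphi$ has \emph{principal part} $(B,P)$ if $\hat\varphi$ is conjugate over $\R$ to
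\begin{equation}\label{eq:pp}
B\circ\exp(N),\qquad B^{*}N=N,\qquad N=P+\text{terms of weight}>d .
\end{equation}
This is a Jordan-Chevalley decomposition. The field $P$ is tangent to the subspace $E^{c}$ associated with the eigenvalues of $B$ of modulus $1$. A \emph{bounded orbit} is one that is defined and bounded for all $t\in\R$; equilibria are included.

\begin{teo}\label{teo:sharp}
Let $(B,P)$ be as above.
\begin{itemize}
\item[(1)] If $P$ has no bounded orbit in $E^{c}\setminus\{0\}$, every smooth germ with principal part $(B,P)$ is tempered.
\item[(2)] Otherwise some smooth germ with Taylor series $B\circ\exp(P)$ embeds in no smooth flow.
\end{itemize}
In particular, let $B=e^{S}$ with $S$ real and $[S,P]=0$. Then embedding in a real formal flow implies embedding in a smooth flow, for all germs with principal part $(B,P)$, if and only if $P$ has no bounded orbit in $E^{c}\setminus\{0\}$.
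\end{teo}

Part (2) assumes nothing about the recurrence of the orbit, and it excludes flows with every possible linear part. Taking $B=\Id$ gives:

\begin{cor}\label{cor:hom}
Let $P$ be a homogeneous polynomial vector field of degree $k\geq2$ on $\R^{n}$. Every smooth germ $z+P(z)+O(|z|^{k+1})$ embeds in a smooth flow if and only if the origin is the only bounded orbit of $P$.
\end{cor}

The closest earlier results on non-hyperbolic germs are those of Takens in dimension one \cite{Takens}, of Dumortier, Rodrigues and Roussarie in the plane \cite{DRR}, and of Belitskii on quasi-hyperbolic germs \cite{Bel78}. Our theorems overlap with these but do not contain all their cases. We do not claim that being tempered is necessary for all representatives of an individual Taylor series to embed; the equivalence in theorem \ref{teo:sharp} concerns principal parts.

\section{Minimal forms and tempered cocycles}
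We use the following classical facts, see \cite[section 2]{Ribon}. Formal diffeomorphisms and vector fields have unique Jordan-Chevalley decompositions, and $\exp$ respects them. It is a bijection from nilpotent vector fields to unipotent diffeomorphisms. All these operations preserve reality.

\subsection{The minimal form}
Let $\mathcal U_{k}$ be the unipotent algebraic group of tangent to the identity $k$-jets. Its algebraic subgroups are connected.

\begin{lem}\label{lem:min}
The minimal form exists and is unique. Its $k$-jet depends only on the $\mathcal U_{k}$-conjugacy class of $j^{k}\varphi$, and $(u\varphi u^{-1})^{\flat}=u\varphi^{\flat}u^{-1}$ for unitary $u$. For real $\varphi$, the minimal forms over $\R$ and $\C$ agree.
\end{lem}
\begin{proof}
For $\eta\in\mathcal U_{k}$ commuting with $\varphi$ up to degree $k-1$, write $\eta^{-1}\varphi\eta=\varphi\circ(\Id+c(\eta))$ as $k$-jets, with $c(\eta)$ homogeneous of degree $k$. Since $\Id+c(\eta)$ is central in $\mathcal U_{k}$, the map $c$ is a homomorphism from a connected Lie group to a vector space. Its image is therefore that of its differential. So the degree $k$ terms of the conjugates having the same $(k-1)$-jet as $\varphi$ form an affine space $f_{k}+V_{k}$, where
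\[ V_{k}=\{j^{k}(D\varphi\cdot Z-Z\circ\varphi):\ Z=O(|z|^{2}),\ j^{k-1}(D\varphi\cdot Z-Z\circ\varphi)=0\}. \]
Select its element of least norm, successively for $k=2,3,\dots$. For real $\varphi$ the complex $V_{k}$ is the complexification of the real one, so the selections agree.

The elements of $\mathcal U_{k}$ conjugating $j^{k}\varphi$ to the selected $k$-jet form a coset of a connected subgroup. For fixed $l$, their images in $\mathcal U_{l}$ decrease with $k$ and stabilize, by dimension. The stable images map onto one another, so a single formal conjugation realizes all the selected jets. The other assertions follow from uniqueness of the selections.
\end{proof}

Let $\Lambda_{k}\subset GL(n,\C)$ be the algebraic group of linear parts of the invertible complex $k$-jets that commute with $j^{k}\varphi$.

\begin{lem}\label{lem:sym}
Every normal matrix in $\Lambda_{k}$ commutes with $j^{k}\varphi^{\flat}$.
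\end{lem}
\begin{proof}
Let a unitary matrix $u$ be the linear part of a jet $\eta$ commuting with $j^{k}\varphi$. Then $u\eta^{-1}\in\mathcal U_{k}$ conjugates $j^{k}\varphi$ to $u(j^{k}\varphi)u^{-1}$, so $u$ commutes with $j^{k}\varphi^{\flat}$ by lemma \ref{lem:min}. The algebraic group generated by a normal matrix is diagonal in an orthonormal basis, and is defined in the diagonal torus by characters. Its unitary elements are thus Zariski dense in it, and the general case follows.
\end{proof}

\subsection{The cohomological equation}\label{sub:coh}
Let $\varphi$ be tempered and put $g=\varphi|_{W}$. Choose coordinates $(x,y)$ in which $W=\{y=0\}$ and the $E_{i}$ are constant coordinate subspaces. We may shrink $U$ to a small closed ball. Call $(x,k)$ \emph{admissible} if the orbit segment from $x$ to $g^{k}x$ lies in $U$. For $x\in U\setminus\{0\}$ let
\[ T(x)=\min\{|k|:g^{k}x\notin U\}. \]
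By (T1) and the mean value theorem, a ball of radius $r$ around $0$ stays in $U$ while $\jk^{C}r$ is small. Hence
\begin{equation}\label{eq:T}
c|x|^{-1/C}\le T(x)\le C|x|^{-C},\qquad T(x)\le T(g^{k}x)+|k|\le\jk T(g^{k}x)
\end{equation}
for admissible $(x,k)$. Put $\|v\|_{m}=\sup T^{m}|v|$. A smooth function on $U\setminus\{0\}$ extends smoothly and flatly to $0$ if and only if these norms are all finite for it and its derivatives.

Let $L:U\to GL(V)$ be smooth and preserve a splitting $V=\bigoplus V^{i}$. Let $L_{k}(x)=L(g^{k-1}x)\cdots L(x)$, extended to $k\in\Z$ by the cocycle identity. We call $L$ \emph{tempered} if there are $s_{i}>0$ with $\|L_{k}(x)|_{V^{i}}\|\le C\jk^{C}s_{i}^{k}$ for admissible $(x,k)$. Each derivative of $L_{k}$ then obeys a bound of the same form. This follows by induction on the order, simultaneously for $L$ and $Dg$, from
\[ \partial L_{k}=\sum_{j=0}^{k-1}(L_{k-j-1}\circ g^{j+1})\,\partial(L\circ g^{j})\,L_{j} \]
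and its analogue for $k<0$. In particular each derivative of $g^{k}$ grows polynomially.

\begin{lem}\label{lem:lin}
Let $\beta$ be a smooth cutoff supported in the interior of $U$ and equal to $1$ near $0$. For every tempered $L$ there is an operator $\mathcal Rv=\sum_{k\in\Z}R_{k}\cdot(v\circ g^{k})$ on smooth flat maps such that $u=\mathcal Rv$ solves
\[ u-L^{-1}\cdot(u\circ g)=v\qquad\text{wherever }\beta=\beta\circ g=1 . \]
The matrix $R_{k}(x)$ vanishes unless the segment from $x$ to $g^{k}x$ lies in $\operatorname{supp}\beta$. For all $r,p$ there is $\ell$ such that, for all $m\ge0$,
\begin{equation}\label{eq:ker}
T(x)^{m}\|D^{r}R_{k}(x)\|\le C_{r,p,m}\jk^{-p}\,T(g^{k}x)^{m+\ell}.
\end{equation}
\end{lem}
\begin{proof}
Let $b_{k}$ be the product of the functions $\beta\circ g^{j}$ for $j$ between $0$ and $k$ inclusive. Define $b_{k}'$ likewise from a cutoff $\beta'$ supported in the interior of $U$ and equal to $1$ on $\operatorname{supp}\beta$. On $U\setminus\{0\}$ define $\chi$ by the first formula below; the second follows by telescoping:
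\[ \chi=\sum_{k\ge0}b'_{k}(b'_{-k}-b'_{-k-1}),\qquad
1-\chi=1-\beta'^{2}+\sum_{k\ge0}b'_{-k-1}(b'_{k}-b'_{k+1}). \]
Near a point $z$ only the terms with $k<T(z)$ contribute. So $\chi$ is smooth, with derivatives bounded by powers of $T$. If $\chi(z)\ne0$, the backward orbit of $z$ leaves $\operatorname{supp}\beta$ within $T(z)$ steps. If $\chi(z)\ne1$, the forward orbit does.

Let $\Pi$ act on $V^{i}$ as $1$, $\chi$ or $0$ according as $s_{i}>1$, $s_{i}=1$ or $s_{i}<1$. Put
\[ R_{k}=b_{k}L_{k}^{-1}(\Pi\circ g^{k})\quad(k\ge0),\qquad
R_{k}=-b_{k}L_{k}^{-1}(1-\Pi\circ g^{k})\quad(k<0). \]
On blocks with $s_{i}\ne1$, each derivative of $R_{k}$ decays exponentially in $|k|$. On the other blocks it is bounded by a power of $\jk T(g^{k}x)$ and is supported where $|k|\le T(g^{k}x)$; there $T(x)\le2T(g^{k}x)$. With \eqref{eq:T} this proves \eqref{eq:ker}. Hence the series converges with all derivatives to a flat map. The equation follows by telescoping.
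\end{proof}

\begin{lem}\label{lem:nonlin}
Let $L$ be tempered and let $F(x,u)$ be a smooth germ such that $F(x,0)$ and $\partial_{u}F(x,0)$ are flat. Then $u-L^{-1}\cdot(u\circ g)=F(x,u)$ has a smooth flat solution near $0$.
\end{lem}
\begin{proof}
Write $F=h(x)+a(x)u+Q(x,u)$ with $Q=O(|u|^{2})$, and take $\beta$ supported where these are defined. Let $\ell$ correspond to $r=0$, $p=2$ in \eqref{eq:ker}. Multiplying $h$ and $a$ by a cutoff of small support, we make $\|h\|_{2\ell+1}$ and $\|a\|_{\ell+1}$ as small as we wish. Let $u_{0}=0$ and $u_{j+1}=\mathcal RF(\cdot,u_{j})$. Then
\[ \|u_{j+1}\|_{m+1}\le C_{m}\bigl(\|h\|_{m+\ell+1}+(\|a\|_{\ell+1}+\|u_{j}\|_{\ell+1})\|u_{j}\|_{m}\bigr). \]
The case $m=\ell$ shows that $\|u_{j}\|_{\ell+1}$ stays small. Induction on $m$ shows that $\sigma=\sup_{j}|u_{j}|$ has all its norms finite.

For $|u|\le\sigma(x)$ we have $|\partial_{u}F|\le\lambda:=|a|+C\sigma$. By \eqref{eq:ker}, the sequence $t_{k}=\sup_{x}\|R_{k}(x)\|\lambda(g^{k}x)$ decreases faster than any power of $\jk$, and we may assume $\sum t_{k}\le1/2$. Thus $u_{j}$ converges uniformly to a solution. The sum of convolution powers $t'=\sum_{i\ge0}t^{*i}$ also decreases rapidly, being the sequence of Fourier coefficients of the smooth function $(1-\sum t_{k}e^{ik\theta})^{-1}$.

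Let $r\geq1$ and assume that every norm of every derivative of $u_{j}$ of order less than $r$ is bounded uniformly in $j$. Differentiate $R_{k}(x)F(g^{k}x,u_{j}(g^{k}x))$ $r$ times. One term contains $D^{r}u_{j}$. Every other term is a product of derivatives of $R_{k}$ and $g^{k}$ with a function of $g^{k}x$ whose norms are bounded uniformly in $j$. So $e_{j}(x,\xi)=|D^{r}u_{j}(x)(\xi,\dots,\xi)|$ satisfies, for every $m$,
\[ e_{j+1}(x,\xi)\le\sum_{k}t_{k}\,e_{j}(g^{k}x,Dg^{k}\xi)+C_{m}T(x)^{-m}|\xi|^{r}, \]
where $(x,k)$ is admissible. Iterating and using \eqref{eq:T} and (T1), we get
\[ e_{j}(x,\xi)\le C_{m}\sum_{k}t'_{k}\,T(g^{k}x)^{-m}|Dg^{k}\xi|^{r}\le C_{m}'T(x)^{-m}|\xi|^{r}. \]
By induction on $r$, the limit is smooth and flat.
\end{proof}

\section{Embedding flows}
We begin with the formal criterion.

\begin{proof}[Proof of theorem \ref{teo:formal}]
Clearly (a) implies (b), and (b) implies
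\begin{equation}\label{eq:lie}
e^{tX_{1}}\in\Lambda_{k}\qquad\text{for all }t\in\R\text{ and all }k .
\end{equation}
An algebraic group contains the semisimple parts of its elements. So \eqref{eq:lie} gives $e^{tS}\in\Lambda_{k}$. By lemma \ref{lem:sym}, $\varphi^{\flat}$ commutes with all $e^{tS}$, which gives (c).

Since $A\in\Lambda_{k}$, the same argument shows that $\varphi^{\flat}$ always commutes with $e^{S}$, that is, it is resonant. Under (c) it is strongly resonant and commutes with all $e^{tS}$. The nilpotent logarithm $N$ of the unipotent map $e^{-S}\circ\varphi^{\flat}$ then commutes with $S$, by uniqueness. Hence $\varphi^{\flat}=\exp(S+N)$ with $j^{1}(S+N)=X_{1}$. Conjugating back gives (a).
\end{proof}

\subsection{Zhang's conjecture for resonant diffeomorphisms}\label{sub:zhang}
The first obstruction can be tested without computing the minimal form.

\begin{pro}\label{pro:first}
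Suppose that $\varphi$ embeds in a formal flow with linear part $X_{1}$ and that $F=j^{k-1}\varphi$ is strongly resonant. For each $l\ne0$, the level $l$ part of $f_{k}$ equals $j^{k}(DF\cdot Z-Z\circ F)$ for some $Z=O(|z|^{2})$ of level $l$.
\end{pro}
\begin{proof}
The semisimple part $S+Z'$ of the generator is $\varphi$-invariant, so
\[ (Df_{k}\cdot Sz-Sf_{k})+j^{k}(DF\cdot Z'-Z'\circ F)=0 . \]
The operator applied to $Z'$ commutes with conjugation by $e^{tS}$, hence with taking level $l$ parts. The first bracket multiplies the level $l$ part of $f_{k}$ by $2\pi il$.
\end{proof}

Under the hypotheses of theorem \ref{teo:ribon}, every weakly resonant $Z=O(|z|^{2})$ satisfies $j^{k}(DF\cdot Z-Z\circ F)=j^{k}(AZ-Z\circ A)=0$. That theorem follows.

\begin{cor}
The following are equivalent.
\begin{itemize}
\item[(i)] No resonant $\varphi\in\Df$ containing a weakly resonant monomial embeds in a formal flow with linear part $X_{1}$.
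\item[(ii)] Every weakly resonant $Z=O(|z|^{2})$ commutes with every strongly resonant $N$ such that $j^{1}N=X_{1,N}$.
\end{itemize}
\end{cor}
\begin{proof}
Assume (ii), let $\varphi$ be resonant with linear part $e^{X_1}$, and let $k$ be the lowest degree of a weakly resonant monomial in it. Then $j^{k-1}\varphi=j^{k-1}\exp(S+N)$ for some $N$ as in (ii). The expression in proposition \ref{pro:first} vanishes, and (i) follows.

The converse is the construction of \cite[section 3.1]{Ribon}. Suppose $[Z,N]\ne0$; we may take both over $\K$. The conjugates $e^{S}\circ\exp(\exp(tZ)^{*}N)$ of $\exp(S+N)$ are resonant and embeddable. If all were strongly resonant, so would be $[Z,N]$, which is weakly resonant.
\end{proof}

\textbf{Example.} On $\R^{2}=\C$ let $\varphi(\zeta)=e^{2\pi i/q}(\zeta-\zeta^{2}\bar\zeta+\bar\zeta^{2q-1})$ with $q\ge3$. Theorem \ref{teo:ribon} does not apply, because $f_{3}\ne0$ and $\bar\zeta^{q-1}\partial_{\zeta}$ is weakly resonant. For any real logarithm, no monomial with the level of $\bar\zeta^{2q-1}\partial_{\zeta}$ has lower degree. By proposition \ref{pro:first}, $\varphi$ embeds in no real flow.

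\subsection{From formal to smooth flows}
We build the conjugacy first on the center manifold, then to infinite order along it, and finally on a neighborhood. The last step is the known Sternberg-Chen theorem modulo the center manifold (see \cite{Bel78,Rayskin}); we include its proof.

\begin{proof}[Proof of theorem \ref{teo:smooth}]
(1) Let $\hat\psi=\hat\varphi$. In the coordinates of section \ref{sub:coh},
\[ \varphi(x,y)=(g(x),M(x)y)+O(|y|^{2}). \]
Lemma \ref{lem:nonlin} with $L=D\varphi(x,0)$ gives a flat $u$ with $\psi((x,0)+u(x))=(gx,0)+u(gx)$. After conjugating $\psi$ by $(x,y)\mapsto(x,y)+u(x)$, we have $\psi=\varphi$ on $W$.

On homogeneous polynomial maps of degree $j$ in $y$ with values in $\R^{n}$, the cocycle $u\mapsto D\varphi(x,0)\circ u\circ M(x)^{-1}$ is tempered, by (T1). For $j=1$, let $\iota(y)=(0,y)$. Lemma \ref{lem:nonlin} gives a flat solution of
\[ D\psi(x,0)(\iota+u(x))=(\iota+u(gx))M(x). \]
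After conjugating $\psi$ by $(x,y)\mapsto(x,y)+u(x)y$, we have $\psi=\varphi+O(|y|^{2})$.

Now seek $H=\Id+\sum_{j\ge2}u_{j}(x)(y)$, with $u_j(x)$ homogeneous of degree $j$. The degree $j$ part of $\psi\circ H-H\circ\varphi$ is
\[ D\varphi(x,0)\circ u_{j}(x)-u_{j}(gx)\circ M(x)+v_{j}(x), \]
where $v_{j}$ depends on the earlier $u_{i}$ and is flat if they are. Lemma \ref{lem:lin}, with one fixed $\beta$, solves all these equations on a common neighborhood of $0$. Borel's lemma with parameters realizes the series by a smooth $H$. We may thus assume that $\psi-\varphi$ vanishes to infinite order along $W$.

Cut off the nonlinear part of $\varphi+s(\psi-\varphi)$, $0\le s\le1$, in a small ball. We obtain global diffeomorphisms $\varphi_{s}$ that preserve $\{y=0\}$ and are $C^{1}$-close to $A$. Split $y=(y^{-},y^{+})$ into stable and unstable parts, with adapted norms. The map $\varphi_{s}$ preserves the cone $|y^{-}|\le2|y^{+}|$ and uniformly expands $|y^{+}|$ there. Its inverse does the same with the roles exchanged. A partition of unity homogeneous in $y$ splits $(\partial_{s}\varphi_{s})\circ\varphi_{s}^{-1}$ as $v_{s}^{+}+v_{s}^{-}$, with smooth summands supported in the respective cones and vanishing to infinite order along $W$. Put
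\[ Z_{s}=\sum_{k\ge0}(\varphi_{s}^{k})_{*}v_{s}^{+}-\sum_{k<0}(\varphi_{s}^{k})_{*}v_{s}^{-}. \]
A term that is nonzero at $(x,y)$ evaluates $v_{s}^{\pm}$ within distance $C\theta^{|k|}|y|$ of $W$, for a fixed $\theta<1$. Each derivative of $\varphi_{s}^{k}$ in $(s,x,y)$ grows at most exponentially. So the series converges with all derivatives, and $Z_{s}$ vanishes to infinite order along $W$. Since $Z_{s}-(\varphi_{s})_{*}Z_{s}=(\partial_{s}\varphi_{s})\circ\varphi_{s}^{-1}$, the isotopy generated by $Z_{s}$ conjugates $\varphi_{0}$ to $\varphi_{s}$. This proves (1).

(2) If $\hat\varphi=\exp(\hat X)$ with $\hat X$ real, realize $\hat X$ by a smooth field $X$. By (1), $\varphi=\exp(H^{*}X)$ for some $H$ with $\hat H=\Id$. Now apply theorem \ref{teo:formal}.

(3) A flow provides roots. Conversely, the real algebraic group $\Lambda=GL(n,\R)\cap\bigcap_{k}\Lambda_{k}$ has finitely many components, and $A$ is central in it. Linear parts of roots of $\varphi$ lie in $\Lambda$. A root of order $|\Lambda/\Lambda^{0}|$ therefore shows that $A$ lies in the identity component $\Lambda^{0}$.

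Write $A=A_{e}A_{h}A_{u}$ as a commuting product of elliptic, positive semisimple and unipotent parts. The one-parameter groups $A_{h}^{t}$ and $A_{u}^{t}$ lie in the algebraic group generated by $A$, so they are central in $\Lambda$. Thus $A_{e}$ lies in a maximal compact subgroup of $\Lambda^{0}$. That subgroup is connected, so $A_{e}=e^{\xi}$ with $\xi\in\mathrm{Lie}(\Lambda)$. The logarithm $X_{1}=\xi+\log A_{h}+\log A_{u}$ satisfies \eqref{eq:lie}. We showed that \eqref{eq:lie} implies (c) in coordinates where $S$ is normal, so (2) applies.
\end{proof}

\subsection{Building tempered diffeomorphisms}
We prove more than part (1) of theorem \ref{teo:sharp}, by allowing twist terms of arbitrarily low weight.

\begin{pro}\label{pro:twist}
Let $B,N,P$ be as in \eqref{eq:pp}, where $P$ has no bounded orbit in $E^{c}\setminus\{0\}$. Let the linear fields $J_{1},\dots,J_{m}$ generate a compact torus commuting with $B$, $N$ and the dilations. Let $a_{1},\dots,a_{m}$ be real formal series on $E^{c}$, vanishing at $0$ and invariant under $B$ and the torus. Then $B\circ\exp(N+\sum a_{i}J_{i})$ is the Taylor series of a tempered germ.
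\end{pro}
\begin{proof}
Decompose $\R^{n}=\bigoplus E_{i}$ according to the moduli $r_{i}$ of the eigenvalues of $B$, with $E_{0}=E^{c}=\{y=0\}$. Since $B^{*}N=N$, the field $N$ is tangent to $E^{c}$ and $DN(x,0)$ preserves every $E_{i}$. Choose a smooth representative with these properties, and smooth representatives $a_{i}(x)$. Average them over the compact group generated by the torus and the elliptic part of $B$. Let $\rho$ be a continuous function on $E^{c}$, positive off $0$, invariant under this group, and with $\rho\circ\delta_{\eps}=\eps\rho$.

We claim that there are $\rho_{0}$ and $C$ such that every orbit segment $x:I\to\{\rho\le\rho_{0}\}$ of $N$, with $I$ compact, satisfies
\begin{equation}\label{eq:esc}
\rho(x(t))^{d}\operatorname{dist}(t,\partial I)\le C .
\end{equation}
We use rescaling, as in \cite{PQS}. If the claim fails, there are segments $x_{j}$ in $\{\rho\le1/j\}$ on which the left side has a maximum at least $j$, attained at $t_{j}$. Put $\eps_{j}=\rho(x_{j}(t_{j}))$. For $|s|\le j/2$, the curves $\delta_{\eps_{j}}^{-1}x_{j}(t_{j}+\eps_{j}^{-d}s)$ lie in $\{\rho^{d}\le2\}$, and $\rho=1$ at $s=0$. They are orbits of $\eps_{j}^{-d}\delta_{\eps_{j}}^{*}N$, which tends to $P$. A subsequence converges to a nonzero bounded orbit of $P$, a contradiction.

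Let $\sigma(t)=(1+\operatorname{dist}(t,\partial I))^{-1/d}$. Then $\rho(x(t))\le C\sigma(t)$, and $|\sigma'/\sigma|\le\sigma^{d}$ almost everywhere. As all terms of $N$ have weight at least $d$,
\[ |\partial_{j}N_{i}(x(t),0)|\le C\sigma(t)^{d+\nu_{i}-\nu_{j}} . \]
If $v$ solves the variational equation, $\tilde v=\delta_{\sigma}^{-1}v$ therefore satisfies $|\tilde v'|\le C\sigma^{d}|\tilde v|$. We have $\int_{I}\sigma^{d}\le2\log(1+|I|)$ and $\sigma=1$ on $\partial I$. Hence the derivative of the flow $N^{t}$ along the segment, and its inverse, are bounded by a fixed power of $1+|I|$.

The flow of $\tilde N=N+\sum a_{i}J_{i}$ is
\[ \tilde N^{t}(z)=\exp\Bigl(\sum_{i}\Bigl(\int_{0}^{t}a_{i}(N^{s}z)\,ds\Bigr)J_{i}\Bigr)N^{t}(z), \]
so it also satisfies \eqref{eq:esc} and has polynomially bounded derivative along such segments. For $\varphi=B\circ\tilde N^{1}$ we have $\varphi^{k}(x,0)=B^{k}\tilde N^{k}(x,0)$ and $D\varphi^{k}(x,0)=B^{k}D\tilde N^{k}(x,0)$, and this matrix preserves every $E_{i}$. Conditions (T1) and (T2) follow.
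\end{proof}

\begin{proof}[Proof of theorem \ref{teo:sharp} (1)]
Apply proposition \ref{pro:twist} with $m=0$. Realize the formal conjugation by Borel's lemma, and use theorem \ref{teo:smooth} (1).
\end{proof}

\subsection{Examples}
If $V$ is a homogeneous polynomial of degree at least $3$ with an isolated critical point, then $P=\nabla V$ has no nonzero bounded orbit. Corollary \ref{cor:hom} applies, whatever the topology of $\{V=0\}$.

Next let $j^{1}\varphi=e^{J}$ with $J=\sum_{i<n}z_{i+1}\partial_{i}$, and suppose that $z_{1}^{2}$ has coefficient $c\ne0$ in the last component of $\varphi$. For $\nu_{i}=n+i-1$ the principal part is $(\Id,J+cz_{1}^{2}\partial_{n})$. Along a bounded orbit $z_{n}$ is monotone, so both limit sets lie in $\{z_{1}=0\}$, and hence equal $\{0\}$. This forces $z_{n}\equiv0$, and the orbit is trivial. So every such smooth $\varphi$ embeds in a smooth flow.

\section{Bounded orbits as an obstruction to embedding}
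We now prove part (2) of theorem \ref{teo:sharp}. Write $P^{t}$ for the flow of $P$, so that $P^{t}\circ\delta_{\eps}=\delta_{\eps}\circ P^{\eps^{d}t}$. Let $G$ be the closure of the group generated by $B|_{E^{c}}$. It is compact and abelian, and commutes with $P$ and the dilations on $E^{c}$. If $\psi=\exp(Y)$, then $Y$ is $\psi$-invariant and vanishes only at fixed points of $\psi$.

Periodic orbits are treated as in Palis \cite{Palis}. Connecting orbits and the remaining orbits each need a lemma.

\subsection{Connecting orbits}
\begin{lem}\label{lem:conn}
Let $f$ be a smooth diffeomorphism between open subsets of $\R^{n}$, with fixed points $p^{\pm}$, possibly equal. Let $p_{1},p_{2},\dots$ lie on distinct nonconstant orbits with $f^{k}(p_{i})\to p^{\pm}$ as $k\to\pm\infty$. Suppose there are $m\ge2$ and vectors $\xi_{i}$ such that, for both signs, $|Df^{k}(p_{i})\xi_{i}|$ is not $O(|f^{k}(p_{i})-p^{\pm}|^{m})$ as $k\to\pm\infty$.

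Then for some $q$ there are diffeomorphisms $H$ arbitrarily $C^{\infty}$-close to $\Id$, fixing $p_{1},\dots,p_{q}$ and supported arbitrarily near them, with the following property. Any smooth vector field near the closures of these $q$ orbits that is $(f\circ H)$-invariant near each point of the orbits vanishes at some $p_{i}$.
\end{lem}
\begin{proof}
Consider the $1$-jets of vector fields at $p_{i}$ whose images under $f^{k}$, as $k\to\pm\infty$, have value $O(|f^{k}(p_{i})-p^{\pm}|^{m})$ and derivative tending to $0$. They form a vector space $F_{i}^{\pm}$. Their values at $p_{i}$ span at most $n-1$ dimensions. On jets of value zero, $f^{k}$ acts by conjugating the derivative $M$. For such a jet in $F_{i}^{\pm}$ we thus have $\operatorname{tr}M^{2}=0$, so $M$ is not a nonzero symmetric matrix. Therefore
\[ \dim F_{i}^{\pm}\le n-1+n(n-1)/2=(n^{2}+n-2)/2 . \]

Let $\kappa$ be the dimension of the space of $(m-1)$-jets of vector fields at a point, and take $q>\kappa$. Let $\mathcal A^{\pm}$ be the space of tuples $(\alpha_{i})_{i\le q}$ of $1$-jets at the $p_{i}$ such that, for some smooth $Y$ near $p^{\pm}$, we have $f^{k}_{*}\alpha_{i}=j^{1}Y(f^{k}(p_{i}))$ for all $i$ and all large $\pm k$. If $j^{m-1}Y(p^{\pm})=0$, then $\alpha_{i}\in F_{i}^{\pm}$. Hence
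\[ \dim\mathcal A^{-}+\dim\mathcal A^{+}\le2\kappa+q(n^{2}+n-2)<q(n^{2}+n). \]
An invariant field as in the statement gives $\alpha\in\mathcal A^{-}$ with $H_{*}\alpha\in\mathcal A^{+}$.

Let $\mathcal H$ be the product over $i\leq q$ of the groups of $2$-jets of diffeomorphisms fixing $p_{i}$. It acts transitively on the open set of tuples with all values nonzero. So the triples $(H,\alpha,\alpha')\in\mathcal H\times\mathcal A^{-}\times\mathcal A^{+}$ with $H_{*}\alpha=\alpha'$ and all values nonzero form a manifold of dimension less than $\dim\mathcal H$. Its projection to $\mathcal H$ has measure zero. Choose the jets of $H$ outside this projection.
\end{proof}

\subsection{Time changes}
In this subsection everything takes place on $E^{c}$. The \emph{strip} of a bounded orbit $x(t)$ is parametrized by $\Gamma(u,t)=\delta_{u^{1/d}}x(t)$, $u>0$. It satisfies $P^{s}(\Gamma(u,t))=\Gamma(u,t+us)$. The dependence of the speed on $u$ restricts the invariant vector fields.

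\begin{lem}\label{lem:shear}
Let $\tau$ be a smooth flat function, let $f(p)=P^{1+\tau(p)}(p)$, and let $Y$ be a smooth $f$-invariant germ of vector field. Let $x(t)$ be a bounded orbit of $P$. For all small $\eps$, the field $[P,Y]$ is collinear with $P$ at every point $\delta_{\eps}z$ with $z\in\omega(x)$ and $P(z)\ne0$.
\end{lem}
\begin{proof}
We have $f(\Gamma(u,t))=\Gamma(u,h_{u}(t))$, where $h_{u}(t)=t+u(1+\tau(\Gamma(u,t)))$. For small $u$ and all $t$,
\[ \partial_{t}h_{u}\ge\tfrac12,\qquad\partial_{u}h_{u}\ge\tfrac12,\qquad u/2\le h_{u}(t)-t\le2u . \]
Put $Y_{u}=\delta_{u^{1/d}}^{*}Y$ and suppose the assertion fails at $(u_{0},z)$. Choose $t_{k}\to\infty$ with $x(t_{k})\to z$, and covectors $\lambda_{k}\to\lambda$ with $\lambda_{k}(P(x(t_{k})))=0$ and $\lambda([P,Y_{u_{0}}](z))>0$. Define
\[ F_{k}(u,t)=\lambda_{k}\bigl(DP^{t_{k}-t}(x(t))\,Y_{u}(x(t))\bigr). \]
Invariance of $Y$ gives $F_{k}(u,h_{u}(t))=F_{k}(u,t)$. So $F_{k}(u,\cdot)$ takes all its values on any closed interval of length $2u$. The functions $F_{k}(u,t_{k}+s)$ converge locally in $C^{1}$. Also, the $F_{k}$ span a finite-dimensional space, being combinations of the components of $DP^{-t}(x(t))Y_{u}(x(t))$.

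Restrict $u$ to a compact interval around $u_{0}$. On this space, modulo functions independent of $t$, the quantity $\sup_{u}\operatorname{osc}_{t}$ is a norm, and it is bounded on the $F_{k}$. Subtract $\min_{t}F_{k}(u,t)$ from $F_{k}$ and pass to a subsequence. Then $F_{k}(u,t)\to F(u,t)$ and $F_{k}(u,t_{k}+s)\to F_{\infty}(u,s)$ locally uniformly, together with the derivatives in the second variable, and $\partial_{s}F_{\infty}(u_{0},0)>0$.

By Sard's theorem there is $s_{0}$ such that $\partial_{s}F_{\infty}(u_{0},s_{0})>0$ and $c=F_{\infty}(u_{0},s_{0})$ is a regular value of $F(u_{0},\cdot)$. Write $t_{k}+s_{0}=h_{u_{0}}^{n_{k}}(\theta_{k})$ with $\theta_{k}\in[0,2u_{0}]$. We may assume that $n_{k}$ increases strictly and $\theta_{k}\to\theta$. Then $F(u_{0},\theta)=c$ and $\partial_{t}F(u_{0},\theta)\ne0$. Choose $r,\gamma>0$ and an interval $I$ around $u_{0}$ such that, for $u\in I$ and $k\geq k_0$:
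\begin{itemize}
\item $|\partial_{t}F_{k}(u,t)|$ lies between two positive constants for $t=\theta$ and for $|t-t_{k}-s_{0}|\le r$;
\item $|F_{k}(u,t_{k}+s_{0}\pm r)-c|>\gamma$;
\item $|F_{k}-c|<\gamma$ on $I\times\{\theta\}$ and on the segment from $(u_{0},\theta_{k})$ to $(u_{0},\theta)$.
\end{itemize}
By invariance and connectedness, $|h_{u}^{n_{k}}(\theta)-t_{k}-s_{0}|<r$ for all $u\in I$. Differentiating the invariance relation then gives $C^{-1}\le\partial_{t}h_{u}^{n_{k}}(\theta)\le C$. By the chain rule,
\[ \partial_{u}h_{u}^{n_{k}}(\theta)\ge\frac12\sum_{j=1}^{n_{k}}\frac{\partial_{t}h_{u}^{n_{k}}(\theta)}{\partial_{t}h_{u}^{j}(\theta)}\ge\frac{k-k_{0}}{2C^{2}}\qquad(u\in I). \]
For large $k$ this is impossible, since $h_{u}^{n_{k}}(\theta)$ varies by at most $2r$ on $I$.
\end{proof}

\subsection{Construction of non-embeddable germs}
\begin{proof}[Proof of theorem \ref{teo:sharp} (2)]
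Let $\varphi=B\circ P^{1}$. In the first two cases we make a sequence of perturbations with disjoint compact supports that avoid $0$ and tend to it. We take the $j$th of $C^{j}$ size less than $2^{-j}$, so the resulting germ $\psi$ is smooth and $\hat\psi=\hat\varphi$. Each perturbation forces every invariant vector field to vanish at a non-fixed point. Hence $\psi$ does not embed.

\smallskip
\emph{Case 1: $P^{t_{0}}(x)=\gamma x$ for some $x\in E^{c}\setminus\{0\}$, $t_{0}>0$ and $\gamma\in G$.}

Suppose first that $Bx=x$ and $P(x)=0$. The arc $\{\delta_{\eps}x\}$ consists of fixed points. Take a small vector field $\xi$ tangent to the arc and supported near one of its points, whose restriction to the arc has consecutive simple zeros $p^{\pm}$. Apply lemma \ref{lem:conn} to $\varphi\circ\exp(\xi)$ and points between these zeros, with $m=2$ and $\xi_{i}=\xi(p_{i})$.

Otherwise $p=\delta_{\eps}x$ is not fixed for small $\eps$. Take $\eps^{d}=t_{0}/k$, so that $\varphi^{k}(p)=B^{k}\gamma p$. Torsion is dense in $G$, so there is $\theta\in G$ arbitrarily near the identity such that $(\theta B)^{k}\gamma$ has finite order in $G$. Compose $\varphi$ with a diffeomorphism near $\Id$ that equals $\theta$ on the compact set $G\cdot\{P^{t}p:t\in\R\}$ and is supported near it. Now $p$ is periodic and not fixed. Composing with a small local homothety at $p$, we arrange that the return derivative does not have the eigenvalue $1$. Every invariant vector field then vanishes at $p$.

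From now on we exclude case 1. In particular $P$ has no zero in $E^{c}\setminus\{0\}$, so $|P(p)|\ge c|p|^{m-1}$ near $0$ in $E^{c}$, for some $m\ge2$.

\smallskip
\emph{Case 2: some nonzero orbit $x(t)$ in $E^{c}$ tends to $0$ at both ends.}

Apply lemma \ref{lem:conn} with $p^{\pm}=0$, points $p_{i}=\delta_{\eps_{i}}x(0)$ on distinct $\varphi$-orbits, and $\xi_{i}=P(p_{i})$. At each stage choose new orbits so near $0$ that they miss the earlier supports, and choose the new supports to miss the earlier orbits.

\smallskip
\emph{Case 3: some bounded orbit in $E^{c}$ has a limit point $z\ne0$.}

A germ embeds if and only if its inverse does. Replacing $(B,P)$ by $(B^{-1},-P)$ if necessary, we assume that $z$ is an $\omega$-limit point. We take
\[ \psi=B\circ f,\qquad f(p)=P^{1+\tau(p)}(p), \]
where $\tau$ is flat, $G$-invariant, and depends only on the $E^{c}$ coordinate. We first derive a constraint on any generator, and then choose $\tau$.

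\emph{The constraint.} Suppose $\psi=\exp(X)$. Along $E^{c}$, the derivative $D\psi$ preserves $E^{c}$ and its $B$-invariant complement. So the $E^{c}$ component of $X|_{E^{c}}$ is invariant under $\psi|_{E^{c}}$. Its average $Y$ over $G$ is invariant under $G$ and $f$. By the Jordan-Chevalley decomposition, $\hat X$ commutes with $B$ and $P$. Thus $\hat Y$ is the restriction of $\hat X$ to $E^{c}$, the field $[P,Y]$ is flat, and
\begin{equation}\label{eq:expY}
\exp(\hat Y)=B\circ\exp(P)\quad\text{on }E^{c}.
\end{equation}
We work on $E^c$ for the rest of the proof.

Let $\Gamma$ parametrize the strip of the orbit of $z$. The function $b=\langle[P,Y],P\rangle/|P|^{2}$ is smooth near $0$, and $[P,Y]=bP$ on the strip for small $u$, by lemma \ref{lem:shear}. Invariance under $f$ says that $(P^{s})^{*}Y=Y+(Y\tau)P$ at $p$, for $s=1+\tau(p)$. On the strip this becomes $Y\tau=\int_{0}^{1+\tau}b\circ P^{s}\,ds$, that is,
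\begin{equation}\label{eq:strip}
Y\tau-v\tau=\int_{0}^{1}b\circ P^{s}\,ds,\qquad v(p)=\int_{0}^{1}b(P^{1+s\tau(p)}p)\,ds .
\end{equation}
Note that $v$ is smooth near $0$.

\emph{Phase functions.} Invariant polynomials separate $G$-orbits, and $P^{t}z\notin Gz$ for $t\ne0$. Moving $z$ along its orbit, we may assume that $Pa(z)\ne0$ for some $G$-invariant polynomial $a$. Choose such polynomials $a^{(1)},\dots,a^{(L)}$ whose differentials at $z$ span those of all invariant polynomials. Near $Gz$ define $\Phi^{(l)}(p)$ as the small time $s$ for which $a^{(l)}(P^{-s}p)=a^{(l)}(z)$. This function is smooth and $G$-invariant, $P\Phi^{(l)}=1$, and $d\Phi^{(l)}(z)$ is a nonzero multiple of $da^{(l)}(z)$.

We construct $\tau=\sum\tau_{j}$ inductively, each $\tau_{j}$ having compact support that avoids $0$. Choose a ball $\mathcal B_{j}$ around $0$, of radius less than $1/j$, that misses the earlier supports. Choose $\eps_{j}<1/j$ so that the closure of the part $u\le2\eps_{j}^{d}$ of the strip lies in $\mathcal B_{j}$. With $l\equiv j \pmod L$, put
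\[ z_{j}=\delta_{\eps_{j}}z,\qquad\Phi_{j}=\eps_{j}^{-d}\,\Phi^{(l)}\circ\delta_{\eps_{j}}^{-1},\qquad\Theta(u,t)=t/u+\Phi_{j}(\Gamma(u,0)). \]
Then $\Phi_{j}\circ\Gamma=\Theta$ for $u$ near $\eps_{j}^{d}$ and small $t$. Let $\beta\ge0$ be a $G$-invariant bump function around $Gz_{j}$, and let $\chi\ge0$ be a bump function around $\eps_{j}^{d}$. For an integer $M\geq1$ and $\eta_j>0$ define
\[ \tau_{j}=\eta_{j}\beta\cos(2\pi M\Phi_{j}),\qquad
\mathcal I_{j}(a)=\int_{\R}\Bigl(\int a(\Gamma(u,t))\,e^{-2\pi iM\Theta(u,t)}\chi(u)\,du\Bigr)dt . \]

\emph{Properties of $\mathcal I_{j}$.} The $u$-derivatives of $\Gamma$ are bounded uniformly in $t$, while $\partial_{u}\Theta=-t/u^{2}+O(1)$. So there is $t_{*}$, independent of $M$ and of the small supports, such that for $|t|\ge t_{*}$ the phases $\Theta$ and $\Theta\pm\Phi_{j}\circ\Gamma$ have $u$-derivative of size at least $c|t|$. Their higher $u$-derivatives are $O(|t|)$. Two integrations by parts bound the inner integral by $C\|a\|_{C^{2}}(Mt)^{-2}$. The same bound holds for the inner integral of $ae^{\pm2\pi iM\Phi_{j}}$ when $a$ is supported in $\operatorname{supp}\beta$.

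In particular $\mathcal I_{j}$ is continuous on $C^{2}(\mathcal B_{j})$. Integration by parts in $t$ gives $\mathcal I_{j}(Pa)=2\pi iM\,\mathcal I_{j}(a)$ for smooth $a$; the boundary terms tend to zero by the same estimate. Hence $\mathcal I_{j}(a\circ P^{s})=e^{2\pi iMs}\mathcal I_{j}(a)$, and \eqref{eq:strip} implies
\begin{equation}\label{eq:zero}
\mathcal I_{j}(Y\tau-v\tau)=0\qquad\text{for all large }j .
\end{equation}

\emph{Choice of the parameters.} Call a pair $(Y,v)$ \emph{$j$-bounded} if $Y$ is $G$-invariant and both have $C^{2}$ norm at most $j$ on $\mathcal B_{j}$. Since $P^{t}z\notin Gz$ for $t\ne0$, we can take the supports so small that $|t|\le t_{*}$ and $\chi\cdot(\beta\circ\Gamma)\ne0$ force $t$ to be small, and so $\Phi_{j}\circ\Gamma=\Theta$. Shrinking them further, we find $c_{j}>0$ such that
\[ K(Y)=\iint_{|t|\le t_{*}}\bigl((\beta\,Y\Phi_{j})\circ\Gamma\bigr)\,\chi\,du\,dt \]
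satisfies $|K(Y)|\ge c_{j}$ for all $j$-bounded pairs with $|Y\Phi_{j}(z_{j})|\ge\eps_{j}^{j}$. Now
\[ \eta_{j}^{-1}(Y\tau_{j}-v\tau_{j})=\pi iM\beta\,(Y\Phi_{j})(e^{2\pi iM\Phi_{j}}-e^{-2\pi iM\Phi_{j}})+(Y\beta-v\beta)\cos(2\pi M\Phi_{j}). \]
Apply $\mathcal I_{j}$. The region $|t|\ge t_{*}$ contributes $O(1/M)$. In the region $|t|\le t_{*}$, the second exponential contributes $O(1)$ after one integration by parts in $t$, and the last term contributes $O(1)$. Therefore
\[ \mathcal I_{j}(Y\tau_{j}-v\tau_{j})=\eta_{j}\bigl(\pi iMK(Y)+O(1)\bigr), \]
uniformly in $M$ and in $j$-bounded pairs. Fix $M$ so that the modulus is at least $2\eta_{j}$ whenever $|K(Y)|\ge c_{j}$. Then choose $\eta_{j}$ so small that $\|\tau_{j}\|_{C^{j}}\le2^{-j}$ and that $|\mathcal I_{i}(Y\tau_{j}-v\tau_{j})|\le2^{-j}\eta_{i}$ for all $i<j$ and all $i$-bounded pairs. The sum $\tau$ is smooth and flat.

\emph{Conclusion.} If $\psi$ embeds, the associated pair $(Y,v)$ is $j$-bounded for large $j$. In \eqref{eq:zero} the earlier $\tau_{i}$ contribute nothing, and the later ones contribute at most $\eta_{j}$. Thus $|Y\Phi_{j}(z_{j})|<\eps_{j}^{j}$ for all large $j$.

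Write $\hat Y=\sum Z_{i}$ with $Z_{i}$ of weight $i$, so that $(\delta_{\eps}^{*}Y)(z)$ has the asymptotic expansion $\sum\eps^{i}Z_{i}(z)$. The last inequality forces $d\Phi^{(l)}(Z_{i}(z))=0$ for all $i,l$. So $Z_{i}a(z)=0$ for every invariant polynomial $a$. Consequently, for any invariant formal series $a$, all weighted homogeneous components of $\hat Ya$ vanish at $z$. The same is then true of
\[ a\circ\exp(\hat Y)-a=\hat Y\Bigl(\sum_{k\ge1}\hat Y^{k-1}a/k!\Bigr). \]
If $a$ is a weighted homogeneous invariant polynomial, one of these components is $Pa$, by \eqref{eq:expY}. Hence $Pa(z)=0$ for all invariant polynomials. This contradicts the choice of $z$.
\end{proof}

The last assertion of theorem \ref{teo:sharp} follows from its two parts and theorem \ref{teo:smooth}, since $B\circ\exp(P)=\exp(S+P)$.

\end{document}
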